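\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\Wh}{W_{\rm hom}}
\newcommand{\Vh}{V_{\rm hom}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\begin{center}
{\Large\bf Geometric rigidity and homogenization of nonlinear elasticity on supercritical percolation clusters}

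\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study an elastic solid which occupies the infinite cluster of the Poisson Boolean model in $\R^d$, $d\ge2$, at an arbitrary supercritical intensity. On this set neither Korn's inequality nor the geometric rigidity estimate holds with a uniform constant. We prove that both hold, without loss in the exponent, outside a stationary exceptional set which has arbitrarily small density and does not depend on the deformation. It follows that nonconvex elastic energies homogenize to a nondegenerate limit in the whole supercritical phase. Moreover, linear elasticity with positive definite effective moduli is the limit of finite elasticity for every joint scaling of pore size and strain.
\end{abstract}

\tableofcontents

\section{Introduction}

The homogenization of porous elastic bodies is classically based on extension operators. If the solid part is periodic, connected and Lipschitz, a deformation can be continued into the pores with a uniform bound on its energy. Compactness and the nondegeneracy of the effective law then follow from the corresponding facts for a body without pores (see \cite{ACDP,OSY}). In random media the same approach is available if the pores are uniformly regular, bounded and separated (see e.g.\ \cite{GK,JKO}).

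These hypotheses exclude the basic model of a sintered or granular solid. Let $\cP$ be a Poisson point process of intensity $\lambda$ in $\R^d$, $d\ge2$, and let
\[
M=\bigcup\nolimits_{x\in\cP}B_1(x)
\]
be the associated Boolean model. There is a critical intensity $\lambda_c\in(0,\infty)$ such that for $\lambda>\lambda_c$ the set $M$ has almost surely exactly one unbounded component $\cC$ (see \cite{MR}). This \emph{infinite cluster} contains arbitrarily thin necks, arbitrarily long struts and arbitrarily large cavities. The necks act as hinges and the struts buckle under arbitrarily small loads. For scalar equations such parts are handled by truncation and isoperimetry. In elasticity one has to control rotations as well, and in the linear theory truncation is not available.

The aim of this paper is to show that these degenerate parts do not affect the macroscopic behavior, for any $\lambda>\lambda_c$. We treat the geometrically nonlinear and the geometrically linear theory together and let
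\[
K=SO(d)\qquad\text{or}\qquad K=\R^{d\times d}_{\rm skew}.
\]
All maps take values in $\R^d$. It is convenient to assume that they are defined in the pores as well. These values play no role, and since $\cC$ is locally a Lipschitz set (see Lemma~\ref{lem:lip}), no generality is lost. Our basic estimate is the following.

\begin{theorem}\label{th:rig}
Let $\lambda>\lambda_c$, $1<p<\infty$ and $\theta>0$. There are a constant $C=C(d,p,\lambda,\theta)$ and a stationary random set $E\subset\R^d$ of density at most $\theta$ such that almost surely the following holds. Let $A$ be bounded and open, let $A'\Subset A$ be a Lipschitz domain, and let $\eps>0$ be small enough depending on $A$, $A'$ and the realization. Then for each $y\in W^{1,p}_\loc(A)$ there is $R\in K$ with
\begin{equation}\label{eq:rig}
\int_{A'\cap\eps(\cC\setminus E)}|\nabla y-R|^p\,dx\le C\,C_{A'}\int_{A\cap\eps\cC}\dist^p(\nabla y,K)\,dx .
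\end{equation}
Here $C_{A'}\ge1$ is the constant of the classical inequality in $A'$, see Theorem~\ref{th:fjm}.
\end{theorem}

The exceptional set cannot be omitted (see Remark~\ref{rem:neck}). We use Theorem~\ref{th:rig}, in the stronger form given in Theorem~\ref{th:mod}, to homogenize the energies
\[
\cF_\eps(y,A)=\int_{A\cap\eps\cC}W(\nabla y)\,dx .
\]
We assume that for some $\alpha>0$ and all $F,G\in\R^{d\times d}$
\begin{equation}\label{eq:W}
\begin{split}
&\alpha\dist^p(F,K)\le W(F)\le\alpha^{-1}\big(1+\dist^p(F,K)\big),\\
&|W(F)-W(G)|\le\alpha^{-1}\big(1+\dist(F,K)+\dist(G,K)\big)^{p-1}|F-G| .
\end{split}
\end{equation}
No convexity is required. With $Q_L=(0,L)^d$ we define
\begin{equation}\label{eq:cell}
\begin{split}
m_F(U)&=\inf\Big\{\int_{U\cap\cC}W(F+\nabla\phi)\,dx:\ \phi\in W^{1,p}_0(U)\Big\},\\
\Wh(F)&=\lim_{L\to\infty}L^{-d}\,\E\big[m_F(Q_L)\big].
\end{split}
\end{equation}
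We write $y_\eps\to y$ for convergence in measure on the solid, i.e.\ if
\[
\int_{A\cap\eps\cC}\min\{|y_\eps-y|,1\}\,dx\to0 .
\]

\begin{theorem}\label{th:hom}
Let $\lambda>\lambda_c$ and assume \eqref{eq:W}. Then $\Wh$ is continuous and there is $c>0$ such that
\begin{equation}\label{eq:nondeg}
c\dist^p(F,K)\le\Wh(F)\le W(F)\qquad\text{for all }F\in\R^{d\times d}.
\end{equation}
Almost surely, the following holds for every bounded Lipschitz domain $A$ and every sequence $\eps\to0$.
\begin{itemize}
\item[(i)] If $\sup_\eps\cF_\eps(y_\eps,A)<\infty$, then along a subsequence $y_\eps-a_\eps\to y\in W^{1,p}(A)$. Here $a_\eps$ are constants if $K=SO(d)$, and infinitesimal rigid motions if $K=\R^{d\times d}_{\rm skew}$. If $y_\eps\in g+W^{1,p}_0(A)$ for a fixed $g\in W^{1,p}(A)$, one can take $a_\eps=0$, and $y\in g+W^{1,p}_0(A)$.
\item[(ii)] If $y_\eps\to y$ and $\liminf_\eps\cF_\eps(y_\eps,A)<\infty$, then $y\in W^{1,p}(A)$ and
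\[
\liminf\nolimits_\eps\cF_\eps(y_\eps,A)\ge\int_A\Wh(\nabla y)\,dx .
\]
\item[(iii)] For each $y\in W^{1,p}(A)$ there are $y_\eps\in y+W^{1,p}_0(A)$ with $y_\eps\to y$ and $\cF_\eps(y_\eps,A)\to\int_A\Wh(\nabla y)\,dx$.
\end{itemize}
\end{theorem}

In particular, minimal values and almost minimizers of Dirichlet problems converge. For $\lambda<\lambda_c$ the effective energy of $M$ vanishes (see Remark~\ref{rem:sub}). Thus the solid becomes rigid precisely at the percolation threshold.

As in the periodic theory, the upper bound in \eqref{eq:W} excludes energies which blow up as $\det F\to0$. At small strains we do not need it. Let $W:\R^{d\times d}\to[0,\infty]$ be continuous, and assume that for a quadratic form $V$ and all $R\in SO(d)$, $F\in\R^{d\times d}$
\begin{equation}\label{eq:W2}
\begin{split}
&W(RF)=W(F)\ge\alpha\dist^2(F,SO(d)),\\
&W(I+G)=V(G)+o(|G|^2)\quad\text{as }G\to0 .
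\end{split}
\end{equation}
Then $V$ satisfies \eqref{eq:W} with $p=2$ and $K=\R^{d\times d}_{\rm skew}$, possibly with a smaller $\alpha$. Its homogenization $\Vh$ is a quadratic form in the symmetric part of its argument, and it is positive definite on symmetric matrices by \eqref{eq:nondeg}. Set
\[
\cG_{\eps,h}(u,A)=h^{-2}\int_{A\cap\eps\cC}W(I+h\nabla u)\,dx .
\]

\begin{theorem}\label{th:lin}
Let $\lambda>\lambda_c$ and assume \eqref{eq:W2}. Almost surely, the following holds for every bounded Lipschitz domain $A$, every Lipschitz map $g$ and every sequence $(\eps,h)\to(0,0)$.
\begin{itemize}
\item[(i)] If $u_\eps\in g+H^1_0(A)$ and $\sup\cG_{\eps,h}(u_\eps,A)<\infty$, then along a subsequence $u_\eps\to u\in g+H^1_0(A)$.
\item[(ii)] If $u_\eps\to u$ and $\liminf\cG_{\eps,h}(u_\eps,A)<\infty$, then $u\in H^1(A)$ and
\[
\liminf\cG_{\eps,h}(u_\eps,A)\ge\int_A\Vh(\nabla u)\,dx .
\]
\item[(iii)] For each $u\in H^1(A)$ there are $u_\eps\to u$ with $\cG_{\eps,h}(u_\eps,A)\to\int_A\Vh(\nabla u)\,dx$. If $u\in g+H^1_0(A)$, one can take $u_\eps\in g+H^1_0(A)$.
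\end{itemize}
If $W$ also satisfies \eqref{eq:W} with $p=2$ and $K=SO(d)$, then
\begin{equation}\label{eq:comm}
\Wh(I+G)=\Vh(G)+o(|G|^2)\qquad\text{as }G\to0 .
\end{equation}
\end{theorem}

Let us compare these results with earlier work. For bodies without pores, the homogenization of nonconvex energies is classical (see \cite{Mu} for the periodic and \cite{MM} for the random case), and \eqref{eq:comm} is due to M\"uller and Neukamm \cite{MN} and to Gloria and Neukamm \cite{GN}. Degenerate nonconvex energies are treated in \cite{NSS} under moment conditions on the weights and their inverses. Percolating media have mostly been studied for scalar or convex problems, see \cite{JKO,ZP} and, for a quantitative theory on lattice clusters, \cite{AD}. The closest results are those of Heida \cite{H1,H2}. He constructs extension operators from $W^{1,p}$ to $W^{1,r}$, $r<p$, on a class of irregular random domains which includes Boolean models, and applies them to convex elastic energies. In \eqref{eq:rig} we give up a small part of the solid and keep the exponent instead. This is what yields the lower bound in \eqref{eq:nondeg} and the linearization. To our knowledge, Theorems~\ref{th:rig}--\ref{th:lin} are the first results of their kind for geometrically nonlinear elasticity on a percolation cluster.

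Korn inequalities outside an exceptional set are known in fracture mechanics. We use the technique of treating defects in order of increasing size and replacing the map by a rigid motion on a box around each of them, which appears in Friedrich \cite{Fr}. A related filling procedure in any dimension is given by Cagnetti, Chambolle and Scardia \cite{CCS}. In those results the defects in a cube of side $L$ must have area small compared to $L^{d-1}$. Here their area is of order $L^d$, and smallness is replaced by the sparseness of random sets in the sense of G\'acs \cite{Ga} and of Durand, Romashchenko and Shen \cite{DRS}.

In Section~\ref{sec:basic} we formulate the modification theorem and derive from it Theorem~\ref{th:rig} and a compactness result. Section~\ref{sec:geo} describes the geometry of the cluster, and Section~\ref{sec:mod} contains the proof of the modification theorem. Theorems~\ref{th:hom} and~\ref{th:lin} are proved in Sections~\ref{sec:hom} and~\ref{sec:lin}. The results quoted from the literature are stated in Appendix~\ref{sec:app}.

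\subsection*{Overview of the proof}

\textbf{(A)} We partition space into large boxes. In most of them the cluster is locally connected through necks which are not too thin. On such a box a deformation is close to one rigid motion, and we interpolate between these motions.

\smallskip
\textbf{(B)} The remaining boxes are grouped into \emph{islands}. An island of level $k$ is much smaller than its distance to all other islands of level at least $k$.

\smallskip
\textbf{(C)} We fill the islands with rigid motions, level by level. If a constant factor were lost at each level, no uniform estimate would result. However, an island of level $k$ is surrounded by $(k+1)^2$ disjoint shells in which all smaller islands have already been filled. Interpolating in the shell of least energy costs only a factor $1+C(k+1)^{-2}$, and the product of these factors converges.

\smallskip
\textbf{(D)} Inside $E$ the deformation is not controlled. To change boundary values we therefore use cut-off functions which are locally constant on $E$. They are obtained by collapsing the islands to points.

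\smallskip
\textbf{(E)} Parts of $\cC\cap E$ may undergo large rotations even at small macroscopic strain. For this reason we linearize only in cubes of fixed size, and we pass to the large scale by means of a dual variational problem.

\section{Basic notions and main modification theorem}\label{sec:basic}

\subsection{Basic notions}

\textbf{Rigid motions.} A \emph{rigid motion} is a map $a(x)=Rx+b$ with $R\in K$ and $b\in\R^d$. We abbreviate
\[
\cD(y,U)=\int_U\dist^p(\nabla y,K)\,dx .
\]
Domains are open and connected, and cubes have sides parallel to the axes. The maximum norm is denoted by $|\cdot|_\infty$.

\smallskip
\textbf{Stationary sets.} We call a random set $S$ \emph{stationary} if it is a measurable function of $\cP$ which commutes with the translations in $N\Z^d$ for some $N\in\N$. By the ergodic theorem, almost surely $1_{\eps S}$ converges weakly* in $L^\infty$ to a deterministic constant $\varrho(S)$, the \emph{density} of $S$. We have $\varrho:=\varrho(\cC)>0$. Ergodic theorems will be applied only countably many times, and we fix a realization for which all these applications are valid.

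\smallskip
\textbf{Convergence.} We say that $u_\eps\to u$ \emph{on $A\cap\eps S$} if $u$ is measurable and
\[
\int_{A\cap\eps S}\min\{|u_\eps-u|,1\}\,dx\to0 .
\]
If $\varrho(S)>0$, the limit is unique. Indeed, two limits $u,u'$ satisfy
\[
\varrho(S)\int_A\min\{|u-u'|,1\}\,dx=0 .
\]

\subsection{Main modification result}

\begin{theorem}\label{th:mod}
Let $\lambda>\lambda_c$ and $\theta>0$. There is a stationary open set $E$ with $\varrho(E)\le\theta$, independent of $p$ and $K$, such that almost surely the following holds for all bounded open sets $A'\Subset A$ and all $\eps$ small enough depending on $A$, $A'$ and the realization.
\begin{itemize}
\item[(i)] For each $y\in W^{1,p}_\loc(A)$ there is $\tilde y\in W^{1,p}(A')$ with
\begin{equation}\label{eq:mod}
\cD(\tilde y,A')+\int_{A'\cap\eps(\cC\setminus E)}\big(|\nabla y-\nabla\tilde y|^p+\eps^{-p}|y-\tilde y|^p\big)\,dx\le C\,\cD(y,A\cap\eps\cC),
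\end{equation}
where $C=C(d,p,\lambda,\theta)$.
\item[(ii)] There is a map $\Phi_\eps:\R^d\to\R^d$ which is locally constant on $A\cap\eps E$ and $4$-Lipschitz with respect to $|\cdot|_\infty$. As $\eps\to0$, these maps converge uniformly to the identity.
\end{itemize}
\end{theorem}

The proof is given in Sections~\ref{sec:geo} and~\ref{sec:mod}. We first draw the consequences.

\subsection{Proof of the rigidity estimate and compactness}

\begin{proof}[Proof of Theorem~\ref{th:rig}]
Apply Theorem~\ref{th:fjm} to $\tilde y$ in $A'$ and use \eqref{eq:mod}.
\end{proof}

\begin{rem}\label{rem:neck}
For every $r>0$, a positive fraction of the balls of $\cC$ meet exactly one other ball, and do so in a lens contained in some ball $B_r(x_0)$. Let $\zeta$ be a cut-off function with $\zeta=0$ in $B_r(x_0)$, $\zeta=1$ outside $B_{2r}(x_0)$ and $|\nabla\zeta|\le C/r$. Fix two different matrices $R_0,R_1\in K$. On one such ball put $y=R_0x+\zeta\,(R_1-R_0)(x-x_0)$, and put $y=R_0x$ on the rest of $\cC$. Then $\cD(y,\cC)\le Cr^d$. On the other hand, $\nabla y$ takes each of the values $R_0$, $R_1$ on a set of measure at least $c$. Hence \eqref{eq:rig} is false for $E=\emptyset$.
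\end{rem}

For $j\ge1$ let $E_j$ be the set of Theorem~\ref{th:mod} for $\theta=2^{-j-1}\varrho$, and put $\cC^j=\cC\setminus E_j$. Note that $\varrho(\cC^1\cap\cC^j)\ge\varrho/2$.

We call a sequence $(u_\eps)$ \emph{tame} in $A$ if the following holds. For each $j$ and each Lipschitz domain $A'\Subset A$ there are affine maps $b_\eps$ and a bounded sequence $(v_\eps)$ in $W^{1,p}(A')$ such that
\begin{equation}\label{eq:tame}
\|u_\eps-b_\eps-v_\eps\|_{L^p(A'\cap\eps\cC^j)}\to0 .
\end{equation}

\begin{lemma}\label{lem:tame}
Let $A$ be a bounded domain and let $(u_\eps)$ be tame in $A$.
\begin{itemize}
\item[(i)] If $(u_\eps)$ converges on $B\cap\eps\cC^1$ for some ball $B\subset A$, then a subsequence converges on $A\cap\eps\cC$ to some $u\in W^{1,p}_\loc(A)$.
\item[(ii)] If $u_\eps\to u$ on $A\cap\eps\cC$, then $b_\eps+v_\eps\wto u$ in $W^{1,p}(A')$ whenever \eqref{eq:tame} holds with $b_\eps$, $v_\eps$ as above.
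\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $j$ and a Lipschitz domain $A'\Subset A$ which meets $B$. Along a subsequence, $(v_\eps)$ converges in $L^p(A')$. Hence $(b_\eps)$ converges on the sets $A'\cap B\cap\eps(\cC^1\cap\cC^j)$, whose measure is bounded from below.

This implies that $(b_\eps)$ is bounded. Otherwise a subsequence of the normalized maps would converge to a nonzero affine map, and $|b_\eps|$ would tend to infinity almost everywhere.

Along a further subsequence, $b_\eps+v_\eps\wto u_{j,A'}$ in $W^{1,p}(A')$, and then $u_\eps\to u_{j,A'}$ on $A'\cap\eps\cC^j$. We exhaust $A$ by such domains $A'$ and take a diagonal subsequence. By uniqueness of limits on sets of positive density, all $u_{j,A'}$ are restrictions of one function $u$. Since $\varrho(\cC\setminus\cC^j)\to0$ as $j\to\infty$, we get $u_\eps\to u$ on $A\cap\eps\cC$.

(ii) The same argument with a ball $B\subset A'$ shows that $b_\eps+v_\eps$ is bounded in $W^{1,p}(A')$ and that each of its weak limit points equals $u$.
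\end{proof}

\begin{corollary}\label{cor:comp}
Let $A$ be a bounded Lipschitz domain and $\sup_\eps\cD(y_\eps,A\cap\eps\cC)<\infty$. Then $(y_\eps)$ is tame and the conclusions of Theorem~\ref{th:hom}(i) hold. If $y_\eps\to y$, then $y\in W^{1,p}(A)$, and for each Lipschitz domain $A'\Subset A$ the modifications corresponding to $E_1$ satisfy
\begin{equation}\label{eq:strong}
\tilde y_\eps\wto y\ \text{ in }W^{1,p}(A'),\qquad\|y_\eps-y\|_{L^p(A'\cap\eps\cC^1)}\to0 .
\end{equation}
\end{corollary}

\begin{proof}
Let $b_\eps$ be the rigid motion given by Theorem~\ref{th:fjm} for $\tilde y_\eps$, and let $v_\eps=\tilde y_\eps-b_\eps$. Then \eqref{eq:mod} shows that $(y_\eps)$ is tame, and Lemma~\ref{lem:tame}(ii) gives \eqref{eq:strong}.

If $y_\eps\to y$, then \eqref{eq:mod} and lower semicontinuity yield a bound, independent of $A'$, for $\|\nabla y\|_{L^p(A')}$ if $K=SO(d)$, and for $\|\nabla y+\nabla y^T\|_{L^p(A')}$ if $K=\R^{d\times d}_{\rm skew}$. Thus $y\in W^{1,p}(A)$ by Poincar\'e's or Korn's inequality.

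For compactness, take $j=1$ and let $A'$ be a ball. Put $a_\eps=b_\eps(0)$ if $K=SO(d)$, and $a_\eps=b_\eps$ otherwise. A subsequence of $y_\eps-a_\eps$ converges on $A'\cap\eps\cC^1$, and we apply Lemma~\ref{lem:tame}(i).

In the case of boundary data, extend $g$ to $W^{1,p}(\R^d)$ and set $y_\eps=g$ outside $A$. We apply Lemma~\ref{lem:tame}(i) in a large ball containing $\overline A$, with $B$ disjoint from $A$. The limit equals $g$ outside $A$ and hence lies in $g+W^{1,p}_0(A)$.
\end{proof}

\section{Good boxes and islands}\label{sec:geo}

In this section distances and diameters of subsets of $\Z^d$, as well as diameters of graphs, refer to $|\cdot|_\infty$.

\subsection{Good boxes}

We join two points of $\cP$ by an edge if their Euclidean distance is less than $2$. For integers $N\ge4$, $\Lambda\ge1$ and $z\in\Z^d$ let
\[
T_z=Nz+[-\tfrac N2,\tfrac N2)^d,\qquad T_z^*=Nz+[-2N,2N]^d,\qquad\hat T_z=Nz+[-4N,4N]^d .
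\]
The site $z$ is \emph{good} if the following three conditions hold.
\begin{itemize}
\item[(a)] The graph on $\cP\cap T_z$ has a component of diameter at least $N/2$.
\item[(b)] The graph on $\cP\cap T_z^*$ has exactly one component $S_z$ of diameter at least $N/2$.
\item[(c)] The set $\cP\cap T_z^*$ has at most $\Lambda$ points, and no two of them have Euclidean distance in $(2-\Lambda^{-1},2)$.
\end{itemize}
We record two consequences.
\begin{itemize}
\item[(d)] If $z$, $z'$ are good and $|z-z'|_\infty=1$, then $S_z\cap S_{z'}\neq\emptyset$. In fact, both contain a component as in (a) for the site $z'$.
\item[(e)] If $z$ is good, each ball of $\cC$ which meets $T_z$ has its center in $S_z$. In fact, an infinite path starting at this center covers a distance of at least $\frac32N-3\ge\frac N2$ before it leaves $T_z^*$.
\end{itemize}

We call $z$ \emph{defective} if some $z'$ with $|z-z'|_\infty\le1$ is not good, and we denote the set of defective sites by $\cB_0$. The event $\{z\in\cB_0\}$ depends only on the restriction of $\cP$ to $Nz+[-3N,3N]^d$. By Theorem~\ref{th:pp}, the probability
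\[
\pi_0=\Prob(0\in\cB_0)
\]
can be made arbitrarily small by choosing first $N$ and then $\Lambda$ large.

\begin{lemma}\label{lem:interp}
Let $U$ be open and $y\in W^{1,p}_\loc(U)$. There is a smooth map $y_0$ on $\R^d$ such that for all $z\notin\cB_0$ with $\hat T_z\subset U$
\begin{equation}\label{eq:interp}
\cD(y_0,T_z)+\int_{T_z\cap\cC}\big(|y-y_0|^p+|\nabla y-\nabla y_0|^p\big)\,dx\le C\,\cD(y,\hat T_z\cap\cC),
\end{equation}
where $C=C(d,p,N,\Lambda)$.
\end{lemma}

\begin{proof}
For a good site $z$ let $U_z=\bigcup_{x\in S_z}B_1(x)$. Suppose that $U_z\subset\cC$ and $U_z\Subset U$. We apply Theorem~\ref{th:fjm} on each of the at most $\Lambda$ balls forming $U_z$. By (c), two overlapping balls contain a common ball of radius $1/(2\Lambda)$. Since all norms on affine maps are equivalent, we can compare the rigid motions along the edges of $S_z$. We obtain one rigid motion $a_z$ with
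\begin{equation}\label{eq:az}
\|y-a_z\|^p_{W^{1,p}(U_z)}\le C\,\cD(y,U_z).
\end{equation}
For all other sites let $a_z$ be one fixed rigid motion. Choose $\varphi\in C_c^\infty((-1,1)^d)$ with $\sum_z\varphi(\cdot-z)=1$, and set
\[
y_0(x)=\sum\nolimits_z\varphi(x/N-z)\,a_z(x).
\]

Let $z\notin\cB_0$ and $\hat T_z\subset U$. On $T_z$ only the sites $z'$ with $|z-z'|_\infty\le1$ contribute to $y_0$. They are good and satisfy $U_{z'}\subset\hat T_z$. By (d), either all these sets $U_{z'}$ lie in $\cC$ or none of them does.

In the second case $y_0$ is a rigid motion on $T_z$, and $T_z\cap\cC=\emptyset$ by (e). In the first case $U_z$ and $U_{z'}$ share a unit ball. Therefore \eqref{eq:az} gives $\|a_z-a_{z'}\|^p_{W^{1,\infty}(T_z)}\le C\,\cD(y,\hat T_z\cap\cC)$, and the same bound follows for $y_0-a_z$. As $T_z\cap\cC\subset U_z$ by (e), we obtain \eqref{eq:interp}.
\end{proof}

\subsection{Islands}

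\textbf{Scales.} For $k\ge0$ we define
\begin{equation}\label{eq:scales}
n_k=(k+1)^2,\quad r_0=12,\quad\rho_k=2^{n_k+1}r_k,\quad R_k=2^{k+3}\rho_k,\quad r_{k+1}=8R_k .
\end{equation}
Note that $\log R_k\le C(k+1)^3$.

\smallskip
\textbf{Levels.} Given $\cB_k\subset\Z^d$, an \emph{island of level $k$} is a nonempty set $I\subset\cB_k$ with
\[
\diam I\le r_k,\qquad\dist(I,\cB_k\setminus I)>R_k .
\]
Different islands of level $k$ are disjoint since $R_k>r_k$. We let $\cB_{k+1}$ be the set of sites in $\cB_k$ which belong to no island of level $k$, and we put $\pi_k=\Prob(0\in\cB_k)$. The next lemma is the sparseness argument of \cite{Ga,DRS}.

\begin{lemma}\label{lem:sparse}
There is $C_0=C_0(d)$ such that $\pi_k\le(C_0\pi_0)^{2^k}$ for all $k\ge0$.
\end{lemma}

\begin{proof}
We claim that $\{z\in\cB_k\}$ depends only on the restriction of $\cP$ to the cube $Nz+\frac N4[-r_k,r_k]^d$. This is true for $k=0$. The event $\{z\in\cB_{k+1}\}$ is determined by the sites of $\cB_k$ within distance $r_k+R_k$ of $z$, and $\frac14r_k+r_k+R_k\le2R_k=\frac14r_{k+1}$. The claim follows by induction.

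If $z\in\cB_{k+1}$, then $z\in\cB_k$, and there is $z'\in\cB_k$ with
\[
\tfrac12r_k<|z-z'|_\infty\le R_k+\tfrac12r_k .
\]
Otherwise $\{z'\in\cB_k:|z-z'|_\infty\le\frac12r_k\}$ would be an island containing $z$. For such a pair the events $\{z\in\cB_k\}$ and $\{z'\in\cB_k\}$ are independent. Hence $\pi_{k+1}\le(3R_k)^d\pi_k^2$, and by iteration
\[
2^{-k}\log\pi_k\le\log\pi_0+d\sum\nolimits_{i\ge0}2^{-i-1}\log(3R_i).
\]
The series converges.
\end{proof}

We assume from now on that $C_0\pi_0\le\frac12$. Then almost surely each defective site belongs to an island of some level.

\smallskip
\textbf{The exceptional set.} For an island $I$ let $z_I$ be its lexicographically first site, and set
\[
Q(I,t)=Nz_I+(-tN,tN)^d,\qquad D_k=\R^d\setminus\bigcup\nolimits_{z\in\cB_k}\overline{T_z}.
\]
The definition of an island gives the following for islands of level $k$:
\begin{equation}\label{eq:sep}
\begin{split}
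&\overline{T_z}\subset Q(I,2r_k)\quad\text{for all }z\in I,\\
&Q(I,\tfrac12R_k)\setminus Q(I,2r_k)\subset D_k,\\
&\text{the cubes }Q(I,\tfrac12R_k)\text{ are pairwise disjoint.}
\end{split}
\end{equation}
We define
\begin{equation}\label{eq:E}
E=\bigcup_{k\ge0}\ \bigcup_{I\text{ of level }k}Q(I,\rho_k).
\end{equation}
This set is open and stationary, and it contains $\overline{T_z}$ for all $z\in\cB_0$. By Lemma~\ref{lem:sparse},
\[
\varrho(E)\le\sum\nolimits_k(2\rho_k+1)^d\pi_k\le C(d)\,\pi_0 .
\]
We fix $N$ and $\Lambda$ such that the right-hand side is at most $\theta$.

\begin{lemma}\label{lem:bc}
Let $A$ be bounded. Almost surely there are integers $m_\eps$ with $\eps R_{m_\eps}\to0$ such that for small $\eps$ the following holds: if $I$ is an island of level $k$ and $Q(I,\rho_k)$ meets $\eps^{-1}A$, then $k<m_\eps$.
\end{lemma}

\begin{proof}
For integers $L\ge3$ let $k(L)=\lceil2\log_2\log L\rceil$. The probability that $[-L,L]^d$ meets a cube $Q(I,\rho_k)$ of some level $k\ge k(L)$ is at most
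\[
\sum\nolimits_{k\ge k(L)}(2L+2\rho_k+1)^d\,2^{-2^k}\le CL^d\,2^{-\frac12(\log L)^2}.
\]
This is summable in $L$. By the Borel--Cantelli lemma the event occurs only for finitely many $L$, which is a condition independent of $A$. Choose $R$ with $A\subset[-R,R]^d$ and put $m_\eps=k(\lceil R/\eps\rceil)$. Then $\log R_{m_\eps}\le C(\log\log\frac1\eps)^3$ for small $\eps$, so that $\eps R_{m_\eps}\to0$.
\end{proof}

\section{Proof of the modification result}\label{sec:mod}

Let $E$ be given by \eqref{eq:E} and let $m=m_\eps$ be given by Lemma~\ref{lem:bc}.

\subsection{Filling the islands}

\begin{proof}[Proof of Theorem~\ref{th:mod}(i)]
We rescale, replacing $y$ by $\eps^{-1}y(\eps\,\cdot)$, so that $y$ is defined on $U=\eps^{-1}A$. Let $U_m=\eps^{-1}A'$. For $k=m-1,\dots,0$ let $U_k$ be the open $2N\rho_k$-neighborhood of $U_{k+1}$ with respect to $|\cdot|_\infty$. Since $\eps R_m\to0$, for small $\eps$ we have $\hat T_z\subset U$ whenever $T_z$ meets $U_0$.

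Let $y_0$ be the map of Lemma~\ref{lem:interp}. We sum \eqref{eq:interp} over all $z\notin\cB_0$ for which $T_z$ meets $U_0$. The cubes $\hat T_z$ have bounded overlap, and so
\begin{equation}\label{eq:start}
\cD(y_0,U_0\cap D_0)+\int_{U_0\cap\cC\setminus E}\big(|y-y_0|^p+|\nabla y-\nabla y_0|^p\big)\,dx\le C\,\cD(y,U\cap\cC).
\end{equation}
We now construct smooth maps $y_1,\dots,y_m$ which coincide with $y_0$ outside $E$ and satisfy
\begin{equation}\label{eq:step}
\cD(y_{k+1},U_{k+1}\cap D_{k+1})\le\big(1+C_1n_k^{-1}\big)\,\cD(y_k,U_k\cap D_k)
\end{equation}
with a constant $C_1=C_1(d,p)$.

\smallskip
\textbf{One island.} Suppose that $y_k$ is given. Let $I$ be an island of level $k$ such that $Q(I,\rho_k)$ meets $U_{k+1}$. Then $Q(I,\rho_k)\subset U_k$. By \eqref{eq:scales} and \eqref{eq:sep}, the $n_k$ disjoint shells
\[
\Sigma_i=Q(I,2^{i+1}r_k)\setminus\overline{Q(I,2^ir_k)},\qquad i=1,\dots,n_k,
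\]
are contained in $Q(I,\rho_k)\cap D_k$. We choose $i$ such that
\[
\cD(y_k,\Sigma_i)\le n_k^{-1}\,\cD\big(y_k,Q(I,\rho_k)\cap D_k\big).
\]
The shell $\Sigma_i$ is a translate of a dilate of the Lipschitz domain $(-2,2)^d\setminus[-1,1]^d$, which is connected as $d\ge2$. Let $a$ be the rigid motion given by Theorem~\ref{th:fjm} for $y_k$ on $\Sigma_i$.

Let $\zeta$ be a smooth function with $0\le\zeta\le1$, $\zeta=0$ in $Q(I,2^ir_k)$, $\zeta=1$ near $\partial Q(I,2^{i+1}r_k)$ and $|\nabla\zeta|\le C/\diam\Sigma_i$. In $Q(I,2^{i+1}r_k)$ we set
\[
y_{k+1}=a+\zeta\,(y_k-a).
\]
Then $\nabla y_{k+1}\in K$ in the inner cube. In the shell we have
\[
\dist(\nabla y_{k+1},K)\le|\nabla y_k-\nabla a|+|\nabla\zeta|\,|y_k-a| .
\]
Therefore
\begin{equation}\label{eq:one}
\cD\big(y_{k+1},Q(I,2^{i+1}r_k)\big)\le C_1\,\cD(y_k,\Sigma_i)\le C_1n_k^{-1}\,\cD\big(y_k,Q(I,\rho_k)\cap D_k\big).
\end{equation}

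\textbf{One level.} We do this for all such islands and put $y_{k+1}=y_k$ elsewhere. The cubes $Q(I,\rho_k)$ are pairwise disjoint by \eqref{eq:sep}. Moreover, each point of $U_{k+1}\cap D_{k+1}\setminus D_k$ lies in one of the inner cubes. Summing \eqref{eq:one} over the islands, we obtain \eqref{eq:step}.

\smallskip
\textbf{Conclusion.} Each site of $\cB_m$ belongs to an island of level at least $m$. Hence $U_m\subset D_m$ by Lemma~\ref{lem:bc}. As $\sum_kn_k^{-1}<\infty$, we get from \eqref{eq:step}
\[
\cD(y_m,U_m)\le C\,\cD(y_0,U_0\cap D_0).
\]
Together with \eqref{eq:start} and $y_m=y_0$ outside $E$, this is \eqref{eq:mod} for $\tilde y=\eps y_m(\cdot/\eps)$.
\end{proof}

\subsection{Collapsing the islands}

\begin{proof}[Proof of Theorem~\ref{th:mod}(ii)]
Fix $k$ and let $s=2N\rho_k$, $t=\frac12NR_k$, so that $s/t=2^{-k-1}$. Put $\gamma(r)=\frac t{t-s}(r-s)_+$. For each island $I$ of level $k$ and $x\in Q(I,\frac12R_k)$ we define
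\[
\Psi_k(x)=Nz_I+\gamma\big(|x-Nz_I|_\infty\big)\frac{x-Nz_I}{|x-Nz_I|_\infty},
\]
with $\Psi_k(Nz_I)=Nz_I$. We set $\Psi_k(x)=x$ elsewhere. By \eqref{eq:sep} and $\gamma(t)=t$, the map $\Psi_k$ is well defined and continuous. It is constant on each cube $Q(I,2\rho_k)$ of level $k$, and $|\Psi_k(x)-x|_\infty\le2N\rho_k$.

The function $\gamma(r)/r$ is nondecreasing. Hence the Lipschitz constant of $\Psi_k$ with respect to $|\cdot|_\infty$ is at most $\sup\gamma'=(1-2^{-k-1})^{-1}$.

Let $\Psi=\Psi_{m-1}\circ\dots\circ\Psi_0$. Its Lipschitz constant is at most $\prod_{k\ge0}(1-2^{-k-1})^{-1}<4$. The map $\Psi_{k-1}\circ\dots\circ\Psi_0$ moves points by at most $2N\sum_{i<k}\rho_i\le N\rho_k$. It therefore maps each cube $Q(I,\rho_k)$ of level $k$ into $Q(I,2\rho_k)$. Consequently, $\Psi$ is constant on $Q(I,\rho_k)$ whenever $k<m$.

By Lemma~\ref{lem:bc}, the map $\Phi_\eps=\eps\Psi(\cdot/\eps)$ is locally constant on $A\cap\eps E$. Finally, $|\Phi_\eps(x)-x|_\infty\le\eps N\rho_m\to0$.
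\end{proof}

\section{Homogenization}\label{sec:hom}

In this section we prove Theorem~\ref{th:hom}. Part (i) is contained in Corollary~\ref{cor:comp}.

\subsection{The cell formula}

The quantity $m_F(U)$ is measurable, as the infimum in \eqref{eq:cell} can be taken over a countable set. It is stationary and subadditive, and $0\le m_F(U)\le W(F)|U|$.

The infimum may be restricted to functions $\phi$ whose energy is at most $W(F)|U|$. For these, \eqref{eq:W} and H\"older's inequality yield
\[
|m_F(U)-m_G(U)|\le C(1+|F|+|G|)^{p-1}|F-G|\,|U| .
\]
We apply Theorem~\ref{th:ak} for rational $F$. It follows that $\Wh$ is well defined and continuous, that $\Wh\le W$, and that almost surely
\begin{equation}\label{eq:conv}
\eps^dm_F(\eps^{-1}Q)\to\Wh(F)|Q|\qquad\text{for all $F$ and all cubes $Q$}.
\end{equation}

For $L\in\N$ fix a sequence $\phi_1=0,\phi_2,\dots$ in $C_c^\infty(Q_L)$ which is dense in $W^{1,p}_0(Q_L)$. Set
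\[
m_F^n(Q_L)=\min_{i\le n}\int_{Q_L\cap\cC}W(F+\nabla\phi_i)\,dx .
\]
By subadditivity and dominated convergence,
\begin{equation}\label{eq:finite}
\Wh(F)=\inf_{L,n\in\N}L^{-d}\,\E\big[m_F^n(Q_L)\big].
\end{equation}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{th:hom}(ii)]
We use the blow-up method of \cite{FM}. We may assume that $\cF_\eps(y_\eps,A)$ converges and that the measures $W(\nabla y_\eps)1_{A\cap\eps\cC}\,dx$ converge weakly* to a measure $\mu$ in $A$. By Corollary~\ref{cor:comp}, $y\in W^{1,p}(A)$. Let $f$ be the density of the absolutely continuous part of $\mu$. It suffices to show that $f\ge\Wh(\nabla y)$ almost everywhere.

Let $P_r$ be the open cube with center $x_0$ and side $r$. Put $F=\nabla y(x_0)$ and $v(x)=y(x_0)+F(x-x_0)$. For almost every $x_0$ we have, as $r\to0$,
\begin{equation}\label{eq:leb}
r^{-d}\mu(P_r)\to f(x_0),\qquad r^{-d}\mu(\overline{P_r})\to f(x_0),\qquad r^{-d-p}\int_{P_r}|y-v|^p\,dx\to0 .
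\end{equation}

Fix such a point, a small $r$ and $s\in(0,\frac14)$. Let $\zeta$ be a cut-off function with $0\le\zeta\le1$, $\zeta=1$ in $P_{(1-2s)r}$, $\zeta=0$ outside $P_{(1-s)r}$ and $|\nabla\zeta|\le C/(sr)$. Put $\zeta_\eps=\zeta\circ\Phi_\eps$, where $\Phi_\eps$ corresponds to the set $E_1$. For small $\eps$, the function $\zeta_\eps$ has compact support in $P_r$ and equals $1$ in $P_{(1-3s)r}$. Moreover,
\[
|\nabla\zeta_\eps|\le C/(sr),\qquad\nabla\zeta_\eps=0\quad\text{in }A\cap\eps E_1 .
\]
The map $w_\eps=v+\zeta_\eps(y_\eps-v)$ belongs to $v+W^{1,p}_0(P_r)$. For both choices of $K$, \eqref{eq:W} gives
\[
W(\nabla w_\eps)\le C\big(1+|F|^p+W(\nabla y_\eps)+|\nabla\zeta_\eps|^p|y_\eps-v|^p\big).
\]
We use this in $P_r\setminus P_{(1-3s)r}$. On $\eps\cC$ the last term vanishes outside $\eps\cC^1$, so that it is controlled by \eqref{eq:strong}. With \eqref{eq:conv} we obtain in the limit $\eps\to0$
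\begin{align*}
\Wh(F)\,r^d\le{}&\mu(\overline{P_r})+C\mu\big(\overline{P_r}\setminus P_{(1-3s)r}\big)+C(1+|F|^p)\,sr^d\\
&+C(sr)^{-p}\int_{P_r}|y-v|^p\,dx .
\end{align*}
We divide by $r^d$ and let first $r\to0$, using \eqref{eq:leb}, and then $s\to0$. This gives $\Wh(F)\le f(x_0)$.
\end{proof}

\subsection{The upper bound and nondegeneracy}

\begin{lemma}\label{lem:rec}
Let $y\in W^{1,p}(A)$ and $\eta>0$. There are $y_\eps\in y+W^{1,p}_0(A)$ with
\[
\limsup_{\eps\to0}\|y_\eps-y\|_{L^p(A)}\le\eta,\qquad\limsup_{\eps\to0}\cF_\eps(y_\eps,A)\le\int_A\Wh(\nabla y)\,dx+\eta .
\]
If $y$ is Lipschitz, the gradients $\nabla y_\eps$ can be chosen uniformly bounded.
\end{lemma}

\begin{proof}
First let $y(x)=Fx+b$ on a bounded open set $U$ with $|\partial U|=0$, and let $\eta'>0$. By \eqref{eq:finite} we find $L$, $n$ with $L^{-d}\E[m_F^n(Q_L)]\le\Wh(F)+\eta'$. In each cube $\eps(Lz+Q_L)\subset U$, $z\in\Z^d$, we set $\psi_\eps(x)=\eps\phi_i(x/\eps-Lz)$, where $i\le n$ is chosen to minimize the energy of $y+\psi_\eps$ in this cube. Elsewhere we set $\psi_\eps=0$.

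Then $\psi_\eps\to0$ uniformly, $\nabla\psi_\eps$ is uniformly bounded, and by the ergodic theorem
\[
\limsup\nolimits_\eps\cF_\eps(y+\psi_\eps,U)\le(\Wh(F)+\eta')|U| .
\]
Here it suffices to apply the ergodic theorem for rational $F$, since $m_F^n(Q_L)$ is continuous in $F$ uniformly with respect to the realization.

In the general case we choose $y'\in y+W^{1,p}_0(A)$ arbitrarily close to $y$ in $W^{1,p}(A)$ which is affine on each of finitely many disjoint open simplices covering $A$ up to a set of arbitrarily small measure. Such a map is obtained by gluing a piecewise affine approximation to $y$ with a cut-off function, and it is Lipschitz if $y$ is. We apply the first step in each simplex and put $y_\eps=y'$ on the rest of $A$. The assertion follows since $W$ and $\Wh$ are continuous and have $p$-growth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hom}(iii) and of \eqref{eq:nondeg}]
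Part (iii) follows from Lemma~\ref{lem:rec}, a diagonal argument and part (ii).

For the lower bound in \eqref{eq:nondeg}, let $y_\eps\to Fx$ be the sequence given by (iii) in $A=Q_1$, and let $A'=(\frac14,\frac34)^d$. By \eqref{eq:mod} and Theorem~\ref{th:fjm} there are $R_\eps\in K$ with
\[
\int_{A'}|\nabla\tilde y_\eps-R_\eps|^p\,dx\le C\cF_\eps(y_\eps,A).
\]
The mean value of $\nabla\tilde y_\eps$ over $A'$ converges to $F$ by \eqref{eq:strong}. Jensen's inequality thus gives $\dist^p(F,K)\le C\Wh(F)$.
\end{proof}

\begin{rem}\label{rem:sub}
Let $\lambda<\lambda_c$ and $W=0$ on $K$, and consider \eqref{eq:cell} with $M$ in place of $\cC$. We can choose $Fx+\phi$ to be a rigid motion on each component of $M$ which is compactly contained in $Q_L$, and $\phi=0$ on the other components. All components are bounded, so the latter occupy an expected volume $o(L^d)$ in $Q_L$. Hence the effective energy vanishes identically.
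\end{rem}

\section{Linearization}\label{sec:lin}

Throughout this section $p=2$, and we assume \eqref{eq:W2}. By frame indifference and polar decomposition, $W\le C\dist^2(\cdot,SO(d))$ near $SO(d)$. For large $C'$ the function $\min\{W,C'\dist^2(\cdot,SO(d))\}$ therefore satisfies \eqref{eq:W2} with the same $V$. In Section~\ref{sec:dual} and in the proof of the lower bound we replace $W$ by this smaller function, which has quadratic growth.

\subsection{A dual problem in finite volume}\label{sec:dual}

Let $N$ be the side length of the boxes used for $E_1$, and let $L\in N\N$. We denote by $\cC_L$ the union of those balls $B_1(x)\subset\cC$, $x\in\cP$, which are contained in $Q_L$. For a symmetric matrix $S$ and $\kappa,h>0$ we define
\begin{align*}
J_{L,h}=L^{-d}\sup_{u,v\in H^1(Q_L)}\Big\{&\int_{Q_L}\big(S:\nabla v-\kappa|\nabla v|^2\big)\,dx-\kappa\int_{\cC_L\cap\cC^1}|u-v|^2\,dx\\
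&-h^{-2}\int_{\cC_L}W(I+h\nabla u)\,dx\Big\}.
\end{align*}
Let $J_{L,0}$ be the same quantity with $\int_{\cC_L}V(\nabla u)\,dx$ as the last term, and put
\[
\bar J_{L,t}=\sup\nolimits_{0<h\le t}J_{L,h}.
\]
All these quantities lie in $[0,|S|^2/(4\kappa)]$. They are measurable, since by continuity the suprema can be restricted to countable sets. Finally, let
\[
\Vh^*(S)=\sup\nolimits_G\big(S:G-\Vh(G)\big).
\]

\begin{lemma}\label{lem:dual}
We have $\displaystyle\limsup_{L\to\infty}\ \lim_{t\to0}\ \E[\bar J_{L,t}]\le\Vh^*(S)$.
\end{lemma}

\begin{proof}
By the uniform bound and Fatou's lemma it suffices to show that almost surely
\begin{equation}\label{eq:two}
\limsup_{h\to0}J_{L,h}\le J_{L,0},\qquad\limsup_{L\to\infty}J_{L,0}\le\Vh^*(S).
\end{equation}
In both cases we consider almost maximizing pairs $(u,v)$. We subtract a common constant so that $v$ has mean zero. Since the suprema are nonnegative, each of the three nonpositive terms in the definition is then bounded in modulus by $C(S,\kappa)L^d$.

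\smallskip
\textbf{The limit $h\to0$.} Along a subsequence, $v_h\wto v$ in $H^1(Q_L)$. Let $U$ be a component of $\cC_L$ with $|U\cap\cC^1|>0$. It is a Lipschitz domain by Lemma~\ref{lem:lip}. Theorem~\ref{th:fjm} for $K=SO(d)$ yields rigid motions $a_h$ such that
\[
u_h-h^{-1}(a_h-{\rm id})\quad\text{is bounded in }H^1(U).
\]
As $u_h$ is bounded in $L^2(U\cap\cC^1)$, the affine maps $h^{-1}(a_h-{\rm id})$ are bounded. Hence $u_h\wto u$ in $H^1(U)$ along a subsequence.

We argue as in \cite{DNP}. Let $\chi_h$ be the characteristic function of $\{|\nabla u_h|\le h^{-1/2}\}$. Then $\chi_h\nabla u_h\wto\nabla u$ in $L^2(U)$, and by \eqref{eq:W2}
\[
h^{-2}W(I+h\nabla u_h)\ge V(\chi_h\nabla u_h)-o(1)|\nabla u_h|^2 .
\]
Therefore
\[
\liminf\nolimits_h\ h^{-2}\int_UW(I+h\nabla u_h)\,dx\ge\int_UV(\nabla u)\,dx .
\]
On the remaining components of $\cC_L$ we put $u=0$, and we extend $u$ to $H^1(Q_L)$ using Lemma~\ref{lem:lip}. The pair $(u,v)$ is admissible for $J_{L,0}$, and the first inequality in \eqref{eq:two} follows by semicontinuity.

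\smallskip
\textbf{The limit $L\to\infty$.} Let $\eps=1/L$ and rescale the pairs to $u_\eps=\eps u(\cdot/\eps)$ and $v_\eps=\eps v(\cdot/\eps)$ on $Q_1$. Along a subsequence, $v_\eps\wto v$ in $H^1(Q_1)$. Let $A\Subset Q_1$ be a cube. For small $\eps$ we have $A\cap\eps\cC_L=A\cap\eps\cC$, and so
\[
\int_{A\cap\eps\cC}V(\nabla u_\eps)\,dx\le C,\qquad\int_{A\cap\eps\cC^1}|u_\eps-v_\eps|^2\,dx\le C\eps^2 .
\]
By Corollary~\ref{cor:comp} for $K=\R^{d\times d}_{\rm skew}$ and Lemma~\ref{lem:tame}(i), a subsequence of $(u_\eps)$ converges on $A\cap\eps\cC$, and the limit is $v$. We apply Theorem~\ref{th:hom}(ii) to $V$ and then let $A$ increase to $Q_1$. This gives
\[
\limsup_{L\to\infty}J_{L,0}\le\int_{Q_1}\big(S:\nabla v-\Vh(\nabla v)\big)\,dx\le\Vh^*(S).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:lin}}

\textbf{Tameness.} Let $\cG_{\eps,h}(u_\eps,A)\le C$ and put $y_\eps={\rm id}+hu_\eps$. Then $\cD(y_\eps,A\cap\eps\cC)\le Ch^2$ for $K=SO(d)$. Fix $j$ and a Lipschitz domain $A'\Subset A$. Let $\tilde y_\eps$ be the modification corresponding to $E_j$, and let $a_\eps$ be its rigid motion from Theorem~\ref{th:fjm}. Set
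\[
b_\eps=h^{-1}(a_\eps-{\rm id}),\qquad v_\eps=h^{-1}(\tilde y_\eps-a_\eps),\qquad w_\eps=b_\eps+v_\eps .
\]
By \eqref{eq:mod}, $(v_\eps)$ is bounded in $H^1(A')$ and
\begin{equation}\label{eq:close}
\int_{A'\cap\eps\cC^j}|u_\eps-w_\eps|^2\,dx\le C\eps^2 .
\end{equation}
In particular, $(u_\eps)$ is tame.

\smallskip
\textbf{Part (ii).} We may assume that $\cG_{\eps,h}(u_\eps,A)$ converges. Let $Q\Subset A$ be a cube and take $j=1$, $A'=Q$ above. By Lemma~\ref{lem:tame}(ii), $w_\eps\wto u$ in $H^1(Q)$.

Fix rational $S$, $\kappa$, $t$ and $L\in N\N$. Let $Q^\eps$ be the union of the cubes $\eps(Lz+Q_L)\subset Q$, $z\in\Z^d$. In each of them we use the rescaled pair $(u_\eps,w_\eps)$ as a competitor in the translated problem $J_{L,h}$. Denote by $\bar J_{L,t}^z$ the value of $\bar J_{L,t}$ for the configuration $\cP-Lz$. Summing over the cubes and using \eqref{eq:close}, we find for $h\le t$
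\[
\int_{Q^\eps}S:\nabla w_\eps\,dx-C\kappa-\cG_{\eps,h}(u_\eps,Q)\le(\eps L)^d\sum\nolimits_z\bar J^z_{L,t}.
\]
Here $C$ is independent of $\eps$, $\kappa$, $t$ and $L$. By the ergodic theorem, the right-hand side converges to $|Q|\,\E[\bar J_{L,t}]$.

We let $\eps\to0$, then $t\to0$, $L\to\infty$ and $\kappa\to0$. Lemma~\ref{lem:dual} gives
\[
\liminf\cG_{\eps,h}(u_\eps,Q)\ge\int_QS:\nabla u\,dx-|Q|\,\Vh^*(S).
\]
We take the supremum over all rational symmetric $S$ and obtain
\[
\liminf\cG_{\eps,h}(u_\eps,Q)\ge|Q|\,\Vh\Big(|Q|^{-1}\int_Q\nabla u\,dx\Big).
\]
Now sum over the dyadic cubes $Q\Subset A$ of side $2^{-n}$ and let $n\to\infty$. Lebesgue's differentiation theorem and Fatou's lemma yield the inequality in (ii). Since $\Vh$ is positive definite on symmetric matrices, Korn's inequality shows that $u\in H^1(A)$.

\smallskip
\textbf{Part (i).} We extend $g$ to a Lipschitz map on $\R^d$ and put $u_\eps=g$ outside $A$. As $W(I+h\nabla g)\le Ch^2$ for small $h$, the energy is bounded in a large ball containing $\overline A$. The sequence is tame there, and the claim follows from Lemma~\ref{lem:tame}(i).

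\smallskip
\textbf{Part (iii).} First let $u$ be Lipschitz. We apply Lemma~\ref{lem:rec} to $V$ and obtain maps $u_\eps\in u+H^1_0(A)$ with uniformly bounded gradients. By \eqref{eq:W2}, $h^{-2}W(I+hG)\to V(G)$ uniformly for bounded $G$. Hence
\[
\limsup\cG_{\eps,h}(u_\eps,A)\le\int_A\Vh(\nabla u)\,dx+\eta .
\]
Lipschitz maps are dense in $H^1(A)$ and in $g+H^1_0(A)$. We conclude by a diagonal argument and part (ii).

\smallskip
\textbf{The expansion \eqref{eq:comm}.} It suffices to show that
\[
h_i^{-2}\Wh(I+h_iG_i)\to\Vh(G)\qquad\text{whenever }h_i\to0,\ G_i\to G .
\]
For fixed $L$ and $n$, subadditivity gives
\[
\Wh(I+h_iG_i)\le L^{-d}\,\E\Big[\min_{k\le n}\int_{Q_L\cap\cC}W\big(I+h_i(G_i+\nabla\phi_k)\big)\,dx\Big].
\]
We divide by $h_i^2$, let $i\to\infty$ and use \eqref{eq:finite} for $V$. This proves the upper bound.

For the lower bound, Theorem~\ref{th:hom}(iii) in $Q_1$ provides $\eps_i\le1/i$ and maps $y_i$ such that $u_i=h_i^{-1}(y_i-{\rm id})$ satisfies
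\begin{align*}
&\int_{Q_1\cap\eps_i\cC}\min\{|u_i-G_ix|,1\}\,dx\le\tfrac1i,\\
&\cG_{\eps_i,h_i}(u_i,Q_1)\le h_i^{-2}\Wh(I+h_iG_i)+\tfrac1i .
\end{align*}
Then $u_i\to Gx$, and part (ii) gives $\liminf_ih_i^{-2}\Wh(I+h_iG_i)\ge\Vh(G)$. \qed

\appendix
\section{Appendix}\label{sec:app}

\subsection{Rigidity}

The following theorem is Korn's inequality for $K=\R^{d\times d}_{\rm skew}$ and the estimate of Friesecke, James and M\"uller \cite{FJM} for $K=SO(d)$, combined with Poincar\'e's inequality. For general $p$ see e.g.\ \cite{CDM}.

\begin{theorem}\label{th:fjm}
Let $1<p<\infty$ and let $U\subset\R^d$ be a bounded Lipschitz domain. There is a constant $C_U\ge1$, invariant under translations and dilations of $U$, such that for each $y\in W^{1,p}(U)$ there is a rigid motion $a$ with
\[
\int_U\big(|\nabla y-\nabla a|^p+(\diam U)^{-p}|y-a|^p\big)\,dx\le C_U\,\cD(y,U).
\]
\end{theorem}

\subsection{The Boolean model}

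We use the local uniqueness of the large cluster proved by Penrose and Pisztora \cite{PP}, see also \cite[Chapter 10]{Pe}.

\begin{theorem}\label{th:pp}
Let $d\ge2$, $\lambda>\lambda_c$ and $0<\sigma\le\frac12$. With probability tending to one as $s\to\infty$, the graph on $\cP\cap[0,s]^d$ has exactly one component of diameter at least $\sigma s$.
\end{theorem}

\begin{lemma}\label{lem:lip}
Almost surely, the union of any subfamily of the balls $B_1(x)$, $x\in\cP$, is locally the subgraph of a Lipschitz function near each of its boundary points.
\end{lemma}

\begin{proof}
By Sard's theorem, for almost all $(x_1,\dots,x_k)$ the vectors $x_i-\xi$ are linearly independent at each common point $\xi$ of the spheres $\partial B_1(x_i)$. Hence almost surely this holds for all finite subsets of $\cP$. Let $\xi$ be a boundary point of the union, and let $x_1,\dots,x_k$ be the centers of those spheres of the subfamily which pass through $\xi$. There is a unit vector $e$ with $e\cdot(\xi-x_i)>0$ for all $i$. Near $\xi$, each of these balls is a smooth subgraph in the direction $e$, and no other ball of the subfamily is present since $\cP$ is locally finite.
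\end{proof}

\subsection{The subadditive ergodic theorem}

We use the theorem of Akcoglu and Krengel \cite{AK} in the form given by Dal Maso and Modica \cite{DM}.

\begin{theorem}\label{th:ak}
Let $m(U)$ be a measurable function of $\cP$ for each bounded open set $U$. Assume that $m$ commutes with translations, that $0\le m(U)\le C|U|$, and that $m(U)\le\sum_im(U_i)$ whenever finitely many disjoint open subsets $U_i$ cover $U$ up to a null set. Then
\[
\bar m=\lim_{L\to\infty}L^{-d}\,\E[m(Q_L)]
\]
exists, and almost surely $\eps^dm(\eps^{-1}Q)\to\bar m|Q|$ as $\eps\to0$ for all cubes $Q$.
\end{theorem}

\end{document}
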